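\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\wt}{\widetilde}
\newcommand{\Ku}{\mc Ku}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
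\numberwithin{equation}{section}

\title[Moduli spaces on Kuznetsov components]{A short proof that moduli spaces on Kuznetsov components are irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider semistable objects of class $mv_0$ in the Kuznetsov component of a cubic fourfold, where $m\ge2$, $v_0^2>0$, the class is not of OG10-type and the stability condition is generic. Sacc\`a proved that their moduli spaces are projective irreducible symplectic varieties with factorial terminal singularities, classified up to deformation by $m$ and $v_0^2$. This note gives a shorter proof. The main observation is that, after deformation, a single isotropic class turns any two of these spaces with the same invariants into moduli spaces of twisted vector bundles of the same topological type. This replaces wall-crossing, flops, untwisting and the reduction to elliptic K3 surfaces. Factoriality follows from a dimension count on the moduli stack and the constancy of a weight.
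\end{abstract}

\maketitle

\section*{Introduction}

Sheaves on K3 surfaces are a principal source of compact holomorphic symplectic varieties. The symplectic form on their moduli spaces was found by Mukai \cite{Muk84}. For a primitive Mukai vector and a generic polarization the moduli space deforms to a Hilbert scheme of points \cite{OG97,Yos01}, and this remains true for Bridgeland stability \cite{BMproj}.

For $v=mv_0$, with $m\ge 2$ and $v_0$ primitive of positive square, the moduli space is singular. Leave aside the case $m=v_0^2=2$, which is said to be of OG10-type. The singularities are then factorial and terminal by Kaledin--Lehn--Sorger \cite{KLS}, and the deformation class depends only on $m$ and $v_0^2$ \cite{Yos03,PR}. Perego--Rapagnetta \cite{PR} showed moreover that the moduli space is an \emph{irreducible symplectic variety}. This means that it is projective with symplectic singularities \cite{Bea00}, and that on each finite quasi-\'etale cover the symplectic form generates the algebra of reflexive forms.

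The Kuznetsov component $\Ku(X)$ of a smooth cubic fourfold is a noncommutative K3 surface. Like the derived category of a twisted K3 surface, it has a distinguished component $\Stab^\dagger$ of stability conditions \cite{BLMS}. Primitive classes are treated in \cite{BLMNPS} and classes of OG10-type in \cite{LPZ}. Our purpose is to give a simpler proof of the theorem of Sacc\`a that covers the other classes of positive square \cite[Theorems 3.1, 4.6, 6.1]{Sac}.

\begin{main}
Let $\mc D$ be the Kuznetsov component of a smooth cubic fourfold or the derived category of a (twisted) projective K3 surface. Let $v=mv_0$ with $v_0$ primitive and $v_0^2=2k$, where $m\ge2$, $k\ge1$ and $(m,k)\ne(2,1)$. Let $\sigma\in\Stab^\dagger(\mc D)$ be $v$-generic, and let $M$ be the moduli space of $\sigma$-semistable objects of class $v$.
\begin{enumerate}
\item $M$ is an irreducible projective variety of dimension $v^2+2$ with factorial terminal symplectic singularities, and the Bayer--Macr\`i class $\ell_\sigma$ is ample.
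\item $M$ is an irreducible symplectic variety.
\item Two such spaces are deformation equivalent if and only if they have the same $m$ and $k$. In this case the deformation can be taken locally trivial.
\end{enumerate}
\end{main}

A deformation here is a proper flat family of projective symplectic varieties over a connected base. We also prove the ``only if'' part for families with arbitrary fibres, when the base is irreducible or the family is locally trivial.

In \cite{Sac}, part (3) is proved as follows. One deforms to a twisted K3 surface and removes the twist by \cite{MZ}. The classification of walls \cite{BMmmp,MZ} shows that different chambers give birational spaces. Birational maps are factored into flops, and flops are turned into deformations. Finally the Mukai vector is brought to a normal form on an elliptic surface by the method of O'Grady and Yoshioka. The proof of the primitive case in \cite{Bot} also uses wall-crossing and elliptic surfaces.

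We keep only the first of these steps. Minamide--Yanagida--Yoshioka \cite{MYY} and Bayer--Macr\`i \cite[\S7]{BMproj} observed that an isotropic class whose central charge is aligned with that of $v$ identifies $M$ with a moduli space of twisted vector bundles. Being algebraic and aligned imposes three real linear conditions in a lattice with twenty negative directions. Hence, after a small deformation, \emph{one isotropic class serves two moduli spaces at once}. The resulting bundles have the same topological type, so it only remains to deform the surface. We have not seen this argument elsewhere.

Section \ref{sec:background} states the results that we quote; none is taken from \cite{Sac} or \cite{PR}. In Section \ref{sec:local}, a count of extensions in the spirit of \cite[\S3]{Yos03} replaces the moment map estimates of \cite{KLS}. Section \ref{sec:isotropic} proves the version of the construction of \cite{MYY,BMproj} that we need, and Section \ref{sec:def} contains the deformation argument. Section \ref{sec:ample} treats ampleness, where the deformation of the cubic and the use of the base-point-free theorem follow \cite{BLMNPS,Sac}. Section \ref{sec:fact} treats factoriality. As in \cite{DN,KLS,Sac} we compare with the most degenerate points, but on the stack this needs no \'etale slices or stratifications. Section \ref{sec:isv} finishes the proof with a shortened form of the computation that Perego and Rapagnetta make on one Lagrangian fibration.

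\section{Notation, background, and the results quoted}\label{sec:background}

We work over $\C$, and $\mc D$ is always a category as in the Main Theorem.

\subsection{Mukai lattices and stability conditions}
References for this subsection are \cite{Bri,HMS,BLMNPS}. The Serre functor of $\mc D$ is $[2]$. The Mukai lattice $\wt H(\mc D)$ is even and unimodular of signature $(4,20)$, and $\chi(E,F)=-(v(E),v(F))$. Its Hodge structure is given by an oriented positive plane $P\subset\wt H(\mc D)_\R$, the \emph{period}. The classes of objects form the lattice $N=P^\perp\cap\wt H(\mc D)$.

The central charge of $\sigma\in\Stab^\dagger(\mc D)$ is $Z=(\Omega_\sigma,\cdot)$, where the real and imaginary parts of $\Omega_\sigma\in N_\C$ span a positive plane. Thus $\ker Z\subset N_\R$ is negative definite. This plane and $P$ orient the positive $4$-spaces of $\wt H(\mc D)_\R$. The map $\sigma\mapsto\Omega_\sigma$ is a local homeomorphism to $N_\C$. The class of a stable object has square at least $-2$.

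We use two standard facts about lattices.
\begin{enumerate}
\item[(L1)] As $W$ varies in a compact set of maximal positive subspaces, only finitely many lattice vectors $u$ have $u^2$ bounded below and $\mathrm{pr}_W u$ bounded. Indeed, the form $2(\mathrm{pr}_Wu)^2-u^2$ is positive definite.
\item[(L2)] If a nondegenerate rational quadratic form has a nonzero rational isotropic vector, then the rational isotropic vectors are dense among the real ones. By Meyer's theorem, this applies to all indefinite forms of rank at least $5$.
\end{enumerate}

We call $\sigma$ \emph{$v$-generic} if all stable factors of all semistable objects of class $v$ have class in $\Q v$. This holds off the walls for $v$.

\begin{defin}
Let $m,k\ge1$. A \emph{triple of type $(m,k)$} is $(\mc D,v,\sigma)$, where $v=mv_0\in N$ with $v_0$ primitive of square $2k$, and $\sigma\in\Stab^\dagger(\mc D)$ is $v$-generic.
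\end{defin}

Note that $m=1$ and $(m,k)=(2,1)$ are allowed. We put
\[
y_\sigma=\operatorname{Im}\bigl(-\Omega_\sigma/Z(v)\bigr)\in v^\perp\cap N_\R .
\]
Then $y_\sigma^2>0$, and $Z(u)\in\R Z(v)$ if and only if $(u,y_\sigma)=0$. Every small perturbation of $y_\sigma$ in $v^\perp\cap N_\R$ comes from one of $\sigma$.

\subsection{Moduli stacks and good moduli spaces}
For a triple, let $\Mf$ be the stack of semistable objects of class $v$ and fixed phase.

\begin{thm}\label{thm:moduli}\leavevmode
\begin{enumerate}
\item \cite{Toda,AHLH}, \cite[Thm.~21.24]{BLMNPS}. The stack $\Mf$ is of finite type and has a proper good moduli space $M$. Its closed points are the polystable objects. A small perturbation of $\sigma$ is still $v$-generic and has the same stack.
\item \cite{Muk84,KM}, \cite[Thm.~1.4]{Per}. The stack is smooth at simple objects. The stable locus $M^s\subset M$ is smooth and symplectic, of dimension $v^2+2$.
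\item \cite[\S4]{BMproj}, \cite[Thm.~21.25]{BLMNPS}. Determinant line bundles give a linear map $\theta\colon v^\perp\cap N_\R\to N^1(M)_\R$, defined over $\Q$. The class $\ell_\sigma=\theta(y_\sigma)$ is positive on every curve.
\item \cite{CPZ,AS}, \cite[Thm.~5.11]{Dav}. For $E$ polystable, the miniversal deformation space of $E$ is the zero scheme of an $\Aut(E)$-equivariant formal map from $\Ext^1(E,E)$ to the trace-free hyperplane $\Ext^2(E,E)_0$. Its ring of invariant functions is $\widehat{\mc O}_{M,E}$.
\end{enumerate}
\end{thm}

The references for (4) show that the map can be taken quadratic. We will not need this.

\subsection{Twisted K3 surfaces}\label{ss:twisted}
Let $S$ be a projective K3 surface and $B\in H^2(S,\Q)$. We write $D^b(S,B)$ for the derived category twisted by the Brauer class of $B$. Its Mukai lattice is $H^*(S,\Z)$, and its period is the image of that of $S$ under $\exp(B)$ \cite{HS}. The orientation does not depend on $B$: it is determined by the period of $S$, the vector $(1,0,-1)$ and an ample class. The category and its Mukai vectors depend only on the $(0,2)$-part of $B$. Adding an integral class $b$ to $B$ keeps the category and multiplies Mukai vectors by $\exp(b)$. We write $p=(0,0,1)$ for the class of a point.

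A class $w=(r,c,s)\in H^*(S,\Z)$ with $r>0$ is algebraic exactly when $B-c/r\in\NS(S)_\Q$. \emph{When such a class $w$ is given, we always take $B=c/r$.} So for any $w$ of positive rank and any polarization $h$ there is a moduli space $M_h(S,w)$ of Gieseker semistable twisted sheaves \cite{Yos06,Lie}. It is a projective GIT quotient, polarized by a determinant line bundle. Moreover $M_h(S,w)\cong M_h(S,\exp(b)w)$ for $b$ integral.

\begin{thm}\label{thm:K3}\leavevmode
\begin{enumerate}
\item \cite[\S\S6, 10, 11]{Bri}, \cite[\S3.1]{HMS}. Consider pairs with $\beta\in B+\NS(S)_\R$ and $\omega$ real and ample. On an open set of pairs, containing those with $\omega^2>2$, there is a continuous family $\sigma_{\beta,\omega}\in\Stab^\dagger(D^b(S,B))$ with $\Omega=\exp(\beta+i\omega)$. A stable object of phase $0$ is a locally free sheaf or a shifted skyscraper $\mc O_x[-1]$. A sheaf is semistable of phase $0$ if and only if it is torsion-free and $\mu_\omega$-semistable with $(c_1-\rk\cdot\beta)\omega=0$.
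\item \cite[\S\S6--7]{BMproj}, \cite[Thm.~29.2, \S\S32--33]{BLMNPS}, \cite[Prop.~10.3]{Bri}. Let $\sigma\in\Stab^\dagger(\mc D)$, and let $e\in N$ be primitive and isotropic. Suppose that all $\sigma$-semistable objects of class $e$ are stable. Then there is a Fourier--Mukai equivalence $\mc D\cong D^b(S,B)$ that takes $\sigma$ to a $\wt{GL}{}^+_2(\R)$-translate of some $\sigma_{\beta,\omega}$. It induces a Hodge isometry of Mukai lattices \cite{HS,Huy}, which takes $e$ to $p$.
\item Let $\Pic(S)=\Z H$ with $H$ ample of square $2k$. The moduli space $J_{m,k}$ of Gieseker semistable sheaves of class $m(0,H,-mk)$ is nonempty and connected \cite[Thm.~4.4]{KLS}. It is the moduli space of a triple of type $(m,k)$ \cite[\S6]{Toda}.
\end{enumerate}
\end{thm}

\subsection{Relative moduli spaces}

\begin{thm}\label{thm:families}\leavevmode
\begin{enumerate}
\item \cite{Yos06,Lie}. In a polarized family of K3 surfaces over a smooth variety, transport a class $w$ of positive rank from one fibre to the nearby ones. Then the spaces $M_h(S_t,w)$ are fibres of a projective relative moduli space, defined over an \'etale neighbourhood. The twist is given by extending $c \bmod r\in H^2(S,\mu_r)$.
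\item \cite[Props.~30.5, 30.8, Thms.~21.24, 21.25]{BLMNPS}. Let $\mc X\to C$ be a family of smooth cubic fourfolds over a smooth connected curve, and let $0\in C$. Assume that all classes in the lattice $N$ of $\Ku(\mc X_0)$ are monodromy invariant and stay algebraic. Let $v\in N$ and $\sigma\in\Stab^\dagger(\Ku(\mc X_0))$. After a finite base change there are $\sigma_t\in\Stab^\dagger(\Ku(\mc X_t))$, for $t\in C$, with the following properties. The vector $\Omega_{\sigma_t}\in N\otimes\Q[i]$ is constant, and $\sigma_0$ is as close to $\sigma$ as we wish. The moduli spaces for $v$ and $\sigma_t$ are the fibres of a proper relative good moduli space, and the $\ell_{\sigma_t}$ are the restrictions of one divisor class on it.
\item \cite[Thm.~31.1]{BLMNPS}, \cite[Thm.~1.4]{Per}. In both cases the relative moduli space is smooth over the base at stable objects.
\end{enumerate}
\end{thm}

\section{Local structure}\label{sec:local}

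In this section we bound the singular locus of $\Mf$ by counting extensions. Fix a triple of type $(m,k)$ and perturb $\sigma$ so that $y_\sigma^\perp\cap N=\Z v_0$. Then $(\mc D,jv_0,\sigma)$ is a triple for every $j\ge1$. We denote its stack and moduli space by $\Mf_j$ and $M_j$.

\begin{prop}\label{prop:stack}
The stack $\Mf$ is normal and its stable locus is dense. If $(m,k)\ne(2,1)$, then $\Mf$ is locally factorial.
\end{prop}

\begin{proof}
The stable locus of $\Mf_j$ has dimension $d_j=2kj^2+1$. We show by induction on $j$ that its complement has smaller dimension. A strictly semistable $E\in\Mf_j$ is an extension
\[
0\to F\to E\to G\to0,\qquad F\in\Mf_a\text{ stable},\quad G\in\Mf_b,\quad a+b=j .
\]
The stack of these sequences maps representably to $\Mf_j$, so it suffices to bound its dimension. Its fibre over $(F,G)$ is $[\Ext^1(G,F)/\Hom(G,F)]$. By Serre duality this has dimension $2kab+\hom(F,G)$.

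If $\Hom(F,G)\ne0$, then $F$ is one of the finitely many stable factors of $G$, and $\hom(F,G)\le b$. As $\Aut(F)=\mathbb G_m$, these sequences have dimension at most
\[
(d_b-1)+2kab+b=d_j-(2ka^2+2kab-b+1)\le d_j-4 .
\]
The sequences with $\Hom(F,G)=0$ have dimension at most
\[
d_a+d_b+2kab=d_j-(2kab-1).
\]
This completes the induction.

The last bound drops by at least one if we require that $G$ be strictly semistable or that the sequence split. In the remaining case $E$ is a nonsplit extension of nonisomorphic stable objects, so it is simple. Therefore the nonsimple objects of $\Mf$ form a locus of dimension at most $d_m-2$, and at most $d_m-4$ if $(m,k)\ne(2,1)$.

Now let $E\in\Mf$ be polystable. Its miniversal space has dimension
\[
\dim_E\Mf+\hom(E,E)\le v^2+1+\hom(E,E)=\ext^1(E,E)-(\ext^2(E,E)-1).
\]
By Theorem \ref{thm:moduli}(4), equality holds and this space is a complete intersection. Every point of $\Mf$ specializes to a closed point, so $\Mf$ is a local complete intersection of pure dimension $d_m$. Hence the stable locus is dense. Since $\Mf$ is smooth at simple objects, it is regular in codimension $1$, and so normal. If $(m,k)\neq(2,1)$ it is regular in codimension $3$, and so locally factorial by Grothendieck's theorem \cite[XI, 3.14]{SGA2}.
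\end{proof}

\begin{cor}\label{cor:local}
The space $M$ is normal and $M^s$ is dense in it. If $(m,k)\ne(2,1)$, then $M$ has terminal symplectic singularities. If $F$ and $G$ are nonisomorphic and stable, then $M$ is singular at $F\oplus G$.
\end{cor}

\begin{proof}
Normality passes to good moduli spaces \cite[Thm.~4.16]{Alp}. The complement of $M^s$ is the union of the images of the finite maps $M_a\times M_b\to M$ with $a+b=m$. When it is nonempty, such an image has codimension
\begin{equation}\label{eq:codim}
(2km^2+2)-(2ka^2+2)-(2kb^2+2)=4kab-2 .
\end{equation}
For $(m,k)\ne(2,1)$ this exceeds $4$. So the symplectic form extends to resolutions \cite{Fle}, and the singularities are terminal \cite[Cor.~1]{Nam01}.

Let $E=F\oplus G$, and put $n=\ext^1(F,G)\ge2$ and $\nu=\ext^1(F,F)+\ext^1(G,G)$. The quotient of $\Ext^1(E,E)$ by $\Aut(E)=\mathbb G_m^2$ has embedding dimension $\nu+n^2$. By Theorem \ref{thm:moduli}(4), $M$ is formally cut out in it by one equation. So its embedding dimension at $E$ is at least $\nu+n^2-1>\nu+2n-2=\dim M$.
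\end{proof}

\begin{cor}\label{cor:flat}
The relative moduli spaces of Theorem \ref{thm:families} are flat along every fibre that is the moduli space of a triple.
\end{cor}

\begin{proof}
The fibre is reduced, and the family is smooth along a dense open subset of it. By the valuative criterion for flatness we may assume that the base is a discrete valuation ring, with parameter $t$. Let $I\subset\mc O$ be the ideal of $t$-power torsion. As $\mc O/I$ is flat, $I/tI$ embeds in the structure sheaf of the fibre. It vanishes on a dense open set, so it is zero. By Nakayama's lemma $I=0$ along the fibre.
\end{proof}

\section{Isotropic classes and twisted vector bundles}\label{sec:isotropic}

This section sets up the passage between Bridgeland stability and twisted vector bundles, in both directions. It is a variant of \cite[\S7]{BMproj}. Let $v$ be a vector of positive square in a Mukai lattice $\Lambda$.

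\begin{defin}
A primitive isotropic $e\in\Lambda$ with $(e,v)<0$ is \emph{admissible} for $v$ if every $u\in\Lambda\cap\langle v,e\rangle_\Q$ with $u^2\ge-2$ and $|(u,v)|\le v^2$ lies in $\Q v$.
\end{defin}

\begin{lemma}\label{lem:adm}\leavevmode
\begin{enumerate}
\item Let $e_0\in\Lambda_\R$ be isotropic with $(e_0,v)<0$. Among the primitive isotropic vectors whose ray is close to $\R_{>0}e_0$, all but finitely many are admissible.
\item Let $\sigma\in\Stab^\dagger(\mc D)$ and $v,e\in N$, with $e$ admissible and $Z(e)\in\R Z(v)$. Let $E$ be semistable of class $v$ or $e$. If the classes of its stable factors lie in $\langle v,e\rangle_\Q$, then they are proportional to the class of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rescale $e$ to $\bar e$ with $(\bar e,v)=-1$, so that $\bar e$ stays bounded. For $u=av+b\bar e$ we have $b^2=(u,v)^2-u^2v^2$ and $av^2=(u,v)+b$. So the vectors $u$ that violate the definition are bounded, hence finite in number. Each plane $\langle v,u\rangle$ contains at most two isotropic lines.

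(2) Suppose that the hyperbolic plane $\langle v,e\rangle_\Q$ contains $\delta\in\Lambda$ with $\delta^2=-2$, and put $d=|(\delta,v)|$. As the plane is isotropic over $\Q$, the integer $d^2+2v^2$ is a square. Hence $2d+1\le2v^2$, contradicting admissibility.

So the classes $u_j$ of the stable factors have $u_j^2\ge0$. In this plane $\ker Z$ is a negative line, which separates the two halves of the cone $u^2\ge0$. Thus all $u_j$ lie in the same half. If $\sum u_j=e$, they are proportional to $e$, because $e$ spans an extremal ray. If $\sum u_j=v$, then $0\le(u_j,v)\le v^2$ and admissibility applies.
\end{proof}

Let $w=(r,c,s)\in H^*(S,\Z)$ with $r>0$ and $w^2>0$. A \emph{wall class} is a $\xi\in H^2(S,\Z)$ with
\[
-r^2(w^2+2r^2)\le\xi^2<0 .
\]
Every $(-2)$-class is a wall class. A real ample class is \emph{$w$-generic} if it is orthogonal to no wall class in $\NS(S)$. By (L1), this condition is dense in the ample cone, and it is open as the surface and the class vary.

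\begin{lemma}\label{lem:dictionary}
Assume that $p$ is admissible for $w$, that $\omega$ is $w$-generic, and that $(\beta-B)\omega=0$. If $\sigma_{\beta,\omega}$ is defined, then it is $w$-generic. Its semistable objects of class $w$ and phase $0$ are the $\mu_\omega$-semistable sheaves of class $w$. If $\omega$ is a multiple of a polarization $h$, their moduli space is $M_h(S,w)$.
\end{lemma}

\begin{proof}
Let $E$ be such an object. Multiplication by $\exp(-B)$ takes $w$ to $(r,0,-w^2/2r)$. It takes the classes of the stable factors of $E$ to vectors $(r_j,\xi_j/r,s_j)$ with $\xi_j\in\NS(S)$ and $\xi_j\omega=0$. In particular $\xi_j^2\le0$, with equality only for $\xi_j=0$.

By Theorem \ref{thm:K3}(1), each of these vectors is $(0,0,-1)$ or has $1\le r_j\le r$. The second case occurs at most $r$ times, and in it $\xi_j^2/r^2-2r_js_j\ge-2$ gives $s_j\le1+\xi_j^2/2r^3$. Summing over $j$,
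\[
-\frac{w^2}{2r}\le r+\sum_j\frac{\xi_j^2}{2r^3}.
\]
So a nonzero $\xi_j$ would be a wall class, and all $\xi_j$ vanish. The classes of the factors therefore lie in $\langle w,p\rangle_\Q$, and by Lemma \ref{lem:adm}(2) they lie in $\Q w$.

Thus $\sigma_{\beta,\omega}$ is $w$-generic and $E$ is a locally free sheaf. The second claim now follows from Theorem \ref{thm:K3}(1). A saturated subsheaf of $E$ of the same slope is a subobject of phase $0$, so its class lies in $\Q w$. Hence slope semistability and Gieseker semistability agree for the class $w$.
\end{proof}

We call $(S,h,w)$ a \emph{bundle datum} if $p$ is admissible for $w$ and $h$ is a primitive $w$-generic polarization. By the lemma, $M_h(S,w)$ is then the moduli space of the triple $(D^b(S,B),w,\sigma_{B,2h})$. Here is the converse.

\begin{prop}\label{prop:FM}
Let $(\mc D,v,\sigma)$ be a triple, and let $e\in N$ be admissible with $(e,y_\sigma)=0$. Then there are a bundle datum $(S,h,w)$ and an equivalence $\mc D\cong D^b(S,B)$ that induces $M\cong M_h(S,w)$. On Mukai lattices it preserves orientations and sends $v$ to $w$ and $e$ to $p$.
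\end{prop}

\begin{proof}
Perturb $y_\sigma$ to a very general point of $\langle v,e\rangle^\perp\cap N_\R$, so that $y_\sigma^\perp\cap N\subset\langle v,e\rangle_\Q$. By Lemma \ref{lem:adm}(2), every semistable object of class $e$ is now stable. Theorem \ref{thm:K3}(2) lets us assume that $\mc D=D^b(S,B)$, $e=p$ and $\sigma=\sigma_{\beta,\omega}$. This identification preserves orientations by their definition.

The image $w$ of $v$ has rank $-(v,e)>0$. Since $Z(p)=-1$, the number $Z(w)$ is real, which means that $(\beta-B)\omega=0$. Keeping this relation, perturb $(\beta,\omega)$ so that $\omega$ is rational and $w$-generic. Then apply Lemma \ref{lem:dictionary}.
\end{proof}

\begin{cor}\label{cor:FM}
If $N$ contains a nonzero isotropic vector, then an equivalence of categories identifies $M$ with the moduli space of a bundle datum.
\end{cor}

\begin{proof}
The space $y_\sigma^\perp\subset N_\R$ contains $v$ and has signature $(1,\rho)$ with $\rho\ge1$. So it contains an isotropic $e_0$ with $(e_0,v)<0$. By (L2) and Lemma \ref{lem:adm}(1), there are admissible $e\in N$ with ray arbitrarily close to that of $e_0$. The projection of $y_\sigma$ to $\langle v,e\rangle^\perp$ is then a small perturbation of $y_\sigma$, and Proposition \ref{prop:FM} applies to it.
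\end{proof}

\section{The deformation class}\label{sec:def}

Fix $m,k\ge1$. Consider proper flat families over connected complex manifolds whose fibres are all moduli spaces of triples of type $(m,k)$. We call two such moduli spaces \emph{linked} if a finite chain of these families connects them. The goal of this section is the following result.

\begin{thm}\label{thm:linked}
The moduli spaces of any two triples of the same type are linked.
\end{thm}

\subsection{Cubic fourfolds}

\begin{prop}\label{prop:cubic}
Suppose that $N$ has no nonzero isotropic vector, so that $\mc D=\Ku(X)$. Then $M$ is linked to the moduli space of a triple whose lattice has one. The link is the restriction of a family as in Theorem \ref{thm:families}(2) to a connected open subset of $C$.
\end{prop}

\begin{proof}
Assume again that $y_\sigma^\perp\cap N=\Z v_0$. Consider pairs $(P',\Omega')$, where $P'\subset N_\R^\perp$ is an oriented positive plane and $\Omega'\in N_\C$ is near $\Omega_\sigma$. Call a pair \emph{bad} if some lattice vector $u\notin\Q v$ satisfies
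\[
u\perp P',\qquad u^2\ge-2,\qquad(\Omega',u)\in[0,1]\cdot(\Omega',v).
\]
A stability condition whose pair is not bad is $v$-generic. By (L1), only finitely many $u$ occur locally, so the bad pairs form a closed set. This set misses $(P,\Omega_\sigma)$, hence also a neighbourhood $U\times V$ of it.

By the local Torelli theorem, $X$ has a small deformation $X'$ whose period is a rational plane in $U$. The algebraic lattice of $X'$ has rank $22$, so it is isotropic by (L2). Loci of Hodge classes are algebraic \cite{CDK}. Hence $X$ and $X'$ are the fibres over two points $0,1$ of a smooth connected curve $C$ along which $N$ is constant and algebraic.

Apply Theorem \ref{thm:families}(2) with $\Omega_{\sigma_0}\in V$. The points of $C$ with a bad pair form a closed analytic subset that misses $0$ and $1$. Its complement is connected, and over it the family is flat by Corollary \ref{cor:flat}.
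\end{proof}

\subsection{Bundles of the same topological type}
The class $w$ of a bundle datum imposes no condition on the surface, because the twist varies with the surface. This point of view goes back to \cite{Yos06}.

\begin{prop}\label{prop:same}
Let $(S_i,h_i,w_i)$, for $i=1,2$, be bundle data. Suppose that an orientation preserving isometry $H^*(S_1,\Z)\to H^*(S_2,\Z)$ sends $w_1$ to $w_2$ and $p$ to $p$. Then the two moduli spaces are linked.
\end{prop}

\begin{proof}
The isometry sends $(1,0,0)$ to $\exp(b)$ for an integral class $b$. Replacing $w_2$ by $\exp(-b)w_2$, we may assume that it is the identity on $H^0$ and $H^4$. So we can identify both $H^2(S_i,\Z)$ with one oriented lattice $L$, in such a way that $w_1=w_2=w$.

Let $h\in L$ be primitive of positive square. The oriented positive planes in $h^\perp$ that, together with $h$, give the orientation of $L$ form a connected period domain. Remove from it the locally finite union of the divisors defined by wall classes in $h^\perp$. The complement $Q_h$ is still connected. By the Torelli theorem and the surjectivity of the period map, $Q_h$ parametrizes marked K3 surfaces on which $h$ is ample and $w$-generic. By Theorem \ref{thm:families}(1) and Corollary \ref{cor:flat}, the spaces $M_h(S,w)$ for $S\in Q_h$ are all linked. Call their class $[h]$.

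We must show that $[h_1]=[h_2]$. Passing through a third vector if necessary, we may assume that $h_1$ and $h_2$ are linearly independent. Their orthogonal complement contains positive and negative vectors. So there is $x\in L_\R$ with $(x,h_1)=(x,h_2)=1$ and with $x^2$ positive and small. For $i=1,2$, the plane $\langle h_i,x\rangle$ is then hyperbolic, and the segment $[h_i,x]$ consists of positive vectors. This remains true as $x$ varies in a small closed ball.

Consider the wall classes $\xi$ that, for some $i$ and some $x$ in the ball, lie in $\langle h_i,x\rangle$ and are orthogonal to a point of $[h_i,x]$. Each is a bounded multiple of the unit normal to that point in that plane. By compactness there are finitely many. Choose a rational $x$ in the ball outside the corresponding planes $\langle h_i,\xi\rangle$, and let $h$ be the primitive vector on its ray.

For each $i$, take a very general period orthogonal to $h_i$ and $h$, suitably oriented. It defines a surface $S\in Q_{h_i}$ with $\NS(S)_\Q=\langle h_i,h\rangle_\Q$. No wall class in $\NS(S)$ is orthogonal to a point of $[h_i,h]$. So the whole segment is ample and $w$-generic, and $S\in Q_h$. By Lemma \ref{lem:dictionary} and Theorem \ref{thm:moduli}(1), the stack is constant along the segment. Thus $[h_1]=[h]=[h_2]$.
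\end{proof}

\subsection{A common isotropic class}

\begin{proof}[Proof of Theorem \ref{thm:linked}]
By Proposition \ref{prop:cubic} and Corollary \ref{cor:FM}, it suffices to treat two bundle data $(S_i,h_i,w_i)$ of the same type. The isometries of the Mukai lattice act transitively on primitive vectors of given square. Also, $w_1^\perp$ contains a vector of square $2$, whose reflection reverses the orientation. So we can identify both $H^*(S_i,\Z)$ with one oriented lattice $\Lambda$, in such a way that $w_1=w_2=v$. The two point classes $p_1,p_2\in\Lambda$ are unrelated.

Let $P_i$ be the period of $D^b(S_i,B_i)$, and put
\[
y_i=\exp(B_i)(0,h_i,0),\qquad N_i=\langle v,p_i,y_i\rangle_\R .
\]
The space $N_i$ is nondegenerate, and $\exp(B_i)$ identifies $h_i^\perp\subset H^2(S_i,\R)$ with $N_i^\perp$. Hence every plane in $N_i^\perp$ close to $P_i$ is the period of a small deformation of the $i$-th bundle datum.

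The span of $N_1,N_2,P_1,P_2$ has dimension at most $10$, while $\Lambda$ has $20$ negative directions. So there is $x\in\Lambda_\R$ orthogonal to this span with $x^2=-v^2$. The vector $e_0=x-v$ is isotropic, has $(e_0,v)<0$, and is orthogonal to $y_1,y_2,P_1,P_2$.

Apply (L2) to the rational space $\langle y_1,y_2\rangle^\perp$ modulo its radical, and use Lemma \ref{lem:adm}(1). We obtain an admissible $e\in\Lambda$, orthogonal to $y_1$ and $y_2$, with ray as close to that of $e_0$ as we wish. The space $N_i+\R e_0=N_i\oplus\R x$ is nondegenerate and orthogonal to $P_i$. Therefore the orthogonal projection of $P_i$ to $(N_i+\R e)^\perp$ is a plane close to $P_i$. Replace each bundle datum by its small deformation with this period. The new moduli spaces are linked to the old ones.

Now $e$ is algebraic for both data. For the stability condition $\sigma_{B_i,2h_i}$, the vector $y_\sigma$ is a multiple of $y_i$, so it is orthogonal to $e$. We can thus apply Proposition \ref{prop:FM} to both triples \emph{with the same class $e$}. This gives two new bundle data with the same moduli spaces as before. Their Mukai lattices are identified with $\Lambda$, preserving orientations, so that both Mukai vectors are $v$ and both point classes are $e$. Proposition \ref{prop:same} finishes the proof.
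\end{proof}

\begin{cor}\label{cor:irr}
The moduli space of any triple is nonempty and irreducible, of dimension $v^2+2$.
\end{cor}

\begin{proof}
The number of connected components is constant in a proper flat family with reduced fibres. It is one for $J_{m,k}$, and $M$ is normal.
\end{proof}

\section{Ampleness of $\ell_\sigma$}\label{sec:ample}

From now on, $m\ge2$ and $(m,k)\ne(2,1)$.

\begin{prop}\label{prop:ample}
The class $\ell_\sigma$ is ample.
\end{prop}

\begin{proof}
It is enough to find one ample class $\theta(x)$ in the image of $\theta$. Indeed, for small $\epsilon>0$ we have $y_\sigma-\epsilon x=y_{\sigma'}$ with $\sigma'$ close to $\sigma$. Then $\ell_\sigma=\ell_{\sigma'}+\epsilon\theta(x)$ is the sum of a nef class and an ample class.

If $N$ is isotropic, we use Corollary \ref{cor:FM} and take the GIT polarization. Otherwise consider the flat family of Proposition \ref{prop:cubic}. The top self-intersection of $\ell_{\sigma_t}$ is constant, and it is positive at $t=1$ by the first case. So the rational class $\ell_{\sigma_0}$ on $M$ is nef and big. The irreducible algebraic space $M$ has terminal singularities and trivial canonical class. By the base-point-free theorem, in the form of \cite[Thm.~3.3]{Anc}, a nef and big class on such a space is semiample. Being positive on curves, $\ell_{\sigma_0}$ is ample.
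\end{proof}

\section{Factoriality}\label{sec:fact}

Since the stack is locally factorial, what is left is to descend line bundles to $M$. We use the notation of Section \ref{sec:local}.

\begin{prop}\label{prop:fact}
The variety $M$ is factorial.
\end{prop}

\begin{proof}
Let $D\subset M$ be a prime divisor. By Proposition \ref{prop:stack}, the closure in $\Mf$ of the preimage of $D\cap M^s$ is a Cartier divisor. Let $\mc L$ be its line bundle. Scalar automorphisms act trivially on the fibres of $\mc L$ over the stable locus, hence on all fibres.

Let $a+b=m$. For $(F,G)\in\Mf_a\times\Mf_b$, consider the weight with which the subgroup $\{t\cdot\mathrm{id}_F\oplus\mathrm{id}_G\}$ acts on the fibre of $\mc L$ at $F\oplus G$. This weight is locally constant, so it is constant by Corollary \ref{cor:irr}. We compute it at $(F_0^{\oplus a},F_0^{\oplus b})$, with $F_0\in\Mf_1$. There $\Aut(F_0^{\oplus m})=GL_m$ acts by a power of the determinant that is trivial on scalars, so it acts trivially. Hence the weight is zero.

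For any polystable $E$, the scalars and subgroups of this kind generate a maximal torus of the connected reductive group $\Aut(E)$. So $\Aut(E)$ acts trivially on the fibre at $E$. By \cite[Thm.~10.3]{Alp}, a line bundle with this property descends to $M$. The descended bundle agrees with $\mc O(D)$ on $M^s$, whose complement has codimension at least $2$. Thus $D$ is Cartier.
\end{proof}

Corollaries \ref{cor:local} and \ref{cor:irr} and Propositions \ref{prop:ample} and \ref{prop:fact} prove part (1) of the Main Theorem.

\section{The moduli spaces are irreducible symplectic}\label{sec:isv}

In this section we prove parts (2) and (3). We need the following result.

\begin{thm}[Namikawa {\cite[Main Theorem, Thm.~1]{Nam06}}, with \cite{BCHM}]\label{thm:nam}
The Kuranishi space of a projective symplectic variety is smooth. If the variety is $\Q$-factorial and terminal, then all its small flat deformations are locally trivial.
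\end{thm}

By part (1), the families in Theorem \ref{thm:linked} are therefore locally trivial.

\subsection{A Lagrangian fibration}
The next argument follows \cite[\S3]{PR}.

\begin{prop}\label{prop:model}
The smooth locus of $J=J_{m,k}$ is simply connected, and its algebra of forms is generated by the symplectic form.
\end{prop}

\begin{proof}
The curves of $|mH|\cong\mathbb P^g$ have arithmetic genus $g=km^2+1$. The sums of a member of $|aH|$ and a member of $|bH|$, with $a+b=m$, have codimension $2kab-1\ge3$. So the open set $U$ of integral curves is simply connected and contains a general pencil.

The sheaves supported on curves of $U$ are stable, so they form a smooth dense open subset $J_U\subset J$. The support map $J_U\to U$ has general fibre $\Pic^0(C)$. It has the section $C\mapsto\mc O_C$, so it is smooth at some point of each fibre. By \cite[Lemma 1.5]{Nori}, the sequence
\[
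\pi_1(\Pic^0(C))\to\pi_1(J_U)\to\pi_1(U)=1
\]
is then exact.

Take a general pencil through $C$, a base point $z$, and the blow-up $\wt S$ of its base locus. A point of $\wt S$ is a member $C'$ of the pencil with a point $x\in C'$. Sending it to $\mc I_{x/C'}(z)$ defines a morphism $\wt S\to J_U$. On $C$ this is an Abel--Jacobi map, so $\pi_1(C)$ surjects onto $\pi_1(\Pic^0(C))$, and hence onto $\pi_1(J_U)$. This surjection factors through $\pi_1(\wt S)=1$. Thus $J_U$ is simply connected, and so is the smooth locus of $J$.

Next consider pairs $(C,\zeta)$, with $C\in|mH|$ smooth and $\zeta$ an effective divisor of degree $g$ on $C$. For general $\zeta$ we have $H^0(\omega_C(-\zeta))=0$, so $C$ is the only member through $\zeta$. The variety of pairs is therefore birational to $S^{[g]}$. It dominates $J$ by
\[
(C,\zeta)\mapsto\mc O_C((2g-2)\zeta)\otimes\omega_C^{-g}.
\]
Reflexive forms on $J$ extend to a resolution \cite{GKKP}, so they inject into the forms on $S^{[g]}$. The latter have dimension one in each even degree up to $2g$, and vanish in odd degrees \cite{Bea83}. The powers of the symplectic form of $J$ already give these dimensions.
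\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of part (2)]
By Theorem \ref{thm:linked}, locally trivial families over manifolds connect $M$ to $J_{m,k}$. Such a family is a topological fibre bundle, compatibly with the singular loci \cite[Prop.~5.1]{AV}. So the smooth locus of $M$ is simply connected, and $M$ has no nontrivial quasi-\'etale cover.

Such a family also has a simultaneous resolution \cite[Lemma 4.9]{BL}. The dimension of the space of reflexive $q$-forms is the Hodge number $h^{q,0}$ of a resolution, so it is constant in the family. By Proposition \ref{prop:model}, the symplectic form generates the reflexive forms on $M$.
\end{proof}

\begin{proof}[Proof of part (3)]
For equal types, glue the locally trivial families of Theorem \ref{thm:linked} along their common fibres.

For the converse, Corollaries \ref{cor:local} and \ref{cor:irr} and formula \eqref{eq:codim} give
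\[
\dim M=2km^2+2,\qquad\codim\Sing M=4k(m-1)-2 .
\]
These two numbers determine $m^2/(m-1)$, which is strictly increasing for $m\ge2$. So they determine $m$ and $k$.

Now let two of our moduli spaces be fibres of a proper flat family $\mc Y\to T$ with $T$ connected. They have the same dimension, so it remains to compare the values of $s(t)=\dim\Sing\mc Y_t$ at the two points. The function $s$ is upper semicontinuous in the analytic Zariski topology, and it is constant near both points by Theorem \ref{thm:nam}. This settles the case where $T$ is irreducible. If the family is locally trivial, then $s$ is constant.

Finally, suppose that all fibres are projective symplectic varieties. Let $s'(t)$ be the generic value of $s$ on the smooth Kuranishi space of $\mc Y_t$. By openness of versality $s'$ is locally constant, and by Theorem \ref{thm:nam} it agrees with $s$ at the two points.
\end{proof}

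\begin{rem}
In \cite[\S7]{Sac}, the deformation statement is also used to transport the isomorphism $v^\perp\cong H^2(M,\Z)$ from the case of Gieseker moduli spaces. We do not repeat that application. We only note that the chain constructed here consists of relative moduli spaces and of isomorphisms induced by Fourier--Mukai equivalences, so no birational map has to be considered.
\end{rem}

\end{document}
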